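\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cR}{{\mathcal{R}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Jind}{J}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{abschnitt}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Left cells and constructible representations]{A short proof that left
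cell representations are constructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a finite Coxeter group with a weight function satisfying Lusztig's
properties (P1)--(P15). A theorem of Geck, due to Lusztig for Weyl groups with
equal parameters, identifies the left cell representations of $W$ with the
constructible ones. We give a short proof which takes place entirely in
characteristic zero. The classical types follow from the branching rule. In
types $E_7$, $E_8$, $H_3$ and $H_4$, Perron's theorem on positive matrices
replaces the arguments with decomposition matrices and the machine computation
of cells.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $(W,S)$ be a finite Coxeter system and $L\colon W\rightarrow\Z$ a weight
function with $L(s)>0$ for all $s\in S$. Lusztig \cite{Lu03} attaches two sets
of representations of $W$ to these data. The first consists of the
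representations $[\Gamma]$ carried by the left cells $\Gamma$. The second, the
set of constructible representations, is generated from parabolic subgroups by
truncated induction and multiplication by the sign. Our aim is a simple proof
of the following result, which was conjectured in \cite[22.29]{Lu03}.

\begin{thm}[Lusztig \cite{Lu86}, Geck \cite{Ge05}] \label{main}
Assume that the properties {\rm (P1)--(P15)} of \cite[14.2]{Lu03} hold for
$W,L$. Then a representation of $W$ is carried by a left cell if and only if it
is constructible.
\end{thm}

For Weyl groups with equal parameters, Lusztig's proof draws on the character
theory of finite reductive groups \cite{Lu84}. Geck's proof of the general case
(see also the erratum to \cite{Ge05}) treats cell modules as projective modules
and uses the linear independence of the columns of a decomposition matrix. In
types $B_m$ and $D_m$ it adds an identity obtained from the canonical bases of
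Leclerc--Miyachi \cite{LM}, and in type $E_8$ a computer search with central
characters of the Hecke algebra. For $H_4$, and for $F_4$ with unequal
parameters, it quotes the machine computation of all left cells \cite{Al87},
\cite{Ge04}. None of these ingredients is used below.

We keep the elementary part of the earlier proofs. This consists of induction
and restriction of cells, the reduction to cuspidal families from \cite{Lu86},
and the observation in \cite[\S 5]{Ge05} that no left cell representation is a
proper summand of another. Sections~2--4 derive it from \cite{Lu03} and
\cite{Ge03}. It then suffices to show that $[\Gamma]$ contains, or is contained
in, a constructible representation. Two short arguments do this.

In types $B_m$ and $D_m$ (Section~5), we place $[\Gamma]$ inside a
representation induced from rank $m-1$. The branching rule leaves four cases.
In three of them the relevant part of the induced representation is
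constructible. In the fourth, restriction exhibits a constructible summand of
$[\Gamma]$.

In the exceptional types (Section~6), the same inclusion settles everything
apart from some two-element families and one case in each of $E_8$ and $H_4$.
These last two cases have a common source, namely a cell of the parabolic
subgroup $E_7$ or $H_3$ on which the longest element acts as a non-scalar
involution. Perron's theorem shows that this involution interchanges the two
cells of $W$ in question, so that they are isomorphic
(Proposition~\ref{swap}). The involution is due to Mathas \cite{Ma}, and its
extension to $W$ to Losev \cite{Lo} and Bonnaf\'e \cite{Bo}. Perron's theorem
was applied to cell modules by Kildetoft--Mazorchuk \cite{KM} and Lusztig
\cite{Lu18}.

Like its predecessors, the proof goes case by case. It uses the known lists of
constructible representations and a few decompositions of induced characters,
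which we display. In types $E_7$, $E_8$, $H_3$, $H_4$ it also uses the
positivity of the Kazhdan--Lusztig structure constants. The parameters are
necessarily equal there, and positivity is the input from which (P1)--(P15) are
deduced in \cite[Chap.~15]{Lu03}.

\section{Lusztig's conjectures} \label{sec:conj}

Our notation follows \cite{Lu03}. The Hecke algebra $H$ over $A=\Z[v,v^{-1}]$
has a standard basis $\{T_w\}$, with $(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$, and a
bar-invariant Kazhdan--Lusztig basis $\{c_w\}$, with
$c_xc_y=\sum_z h_{x,y,z}c_z$. The algebra automorphism $\dagger$ given by
$T_s^\dagger=-T_s^{-1}$ commutes with the bar involution. The preorder
$\leq_{\cL}$ is generated by the relations $z\leq_{\cL}y$ whenever some
$h_{x,y,z}$ is non-zero, and its equivalence classes are the left cells. A left
cell $\Gamma$ defines an $H$-module $[\Gamma]_A$ with $A$-basis
$\{e_y\mid y\in\Gamma\}$, where
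\[ c_x^\dagger\, e_y=\sum_{z\in\Gamma}h_{x,y,z}\,e_z.\]
Setting $v=1$ gives the $\C[W]$-module $[\Gamma]$.

We assume (P1)--(P15) throughout. Let $\ba\colon W\rightarrow\N$ be Lusztig's
function and $\cD$ the set of distinguished involutions, with signs $n_d=\pm1$.
The properties that we invoke directly are these.
\begin{itemize}
\item[\bf P4.] $z'\leq_{\cL\cR}z$ implies $\ba(z')\geq\ba(z)$.
\item[\bf P9.] $z'\leq_{\cL}z$ and $\ba(z')=\ba(z)$ imply $z'\sim_{\cL}z$.
\item[\bf P12.] The $\ba$-function of a parabolic subgroup $W_I$ is the
restriction of that of $W$.
\item[\bf P13.] Each left cell $\Gamma$ meets $\cD$ in a single element $d$, and
$\gamma_{x^{-1},x,d}\neq0$ for $x\in\Gamma$.
\end{itemize}
By (P4), $\ba$ has a constant value $\ba(\Gamma)$ on a left cell $\Gamma$.

\begin{abschnitt} {\bf Simple modules.} \label{simple}
Each $E\in\Irr(W)$ corresponds to a simple module $E_v$ of $H$ over $\C(v)$, and
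to a simple module $E_\spadesuit$ of the asymptotic algebra $J$, whose basis is
$\{t_w\}$. The trace $\tau\colon H\rightarrow A$, $T_w\mapsto\delta_{w,1}$,
decomposes as $\tau=\sum_E c_E^{-1}\tr(\,\cdot\,,E_v)$, where
\[ c_E=f_E\,v^{-2\ba_E}+\mbox{higher powers of $v$},\qquad f_E>0;\]
see \cite[20.11, 20.13]{Lu03}. Write $[E:M]$ for the multiplicity of $E$ in
$M$. Let $\Gamma$ be a left cell and $\Gamma\cap\cD=\{d\}$. We quote four facts
from \cite{Lu03}.
\begin{itemize}
\item[(a)] $[E:[\Gamma]]=n_d\tr(t_d,E_\spadesuit)$; see
\cite[21.4]{Lu03}.
\item[(b)] $\sum_E f_E^{-1}\tr(t_d,E_\spadesuit)=n_d$; see
\cite[19.2, 20.1]{Lu03}.
\item[(c)] If $t_xE_\spadesuit\neq0$, then $\ba_E=\ba(x)$; see
\cite[20.6]{Lu03}.
\item[(d)] If $w_0$ is the longest element, then $\Gamma w_0$ is a left cell and
$[\Gamma w_0]\cong[\Gamma]\otimes\sgn$; see \cite[11.7, 21.5]{Lu03}.
\end{itemize}
\end{abschnitt}

\section{Constructible representations and families} \label{sec:con}

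We identify isomorphic $\C[W]$-modules, write direct sums additively, and write
$M\leq M'$ if $M$ is a summand of $M'$. Two modules are {\em comparable} if one
is a summand of the other. We put
\[ M_n=\sum_{E\,:\,\ba_E=n}[E:M]\,E,\qquad \wt(M)=\sum_E\frac{[E:M]}{f_E}.\]

\begin{lem}[Cf.\ Geck {\cite[\S\S 4, 5]{Ge05}}] \label{weight}
For every left cell $\Gamma$, we have $[\Gamma]=[\Gamma]_{\ba(\Gamma)}$ and
$\wt([\Gamma])=1$. Comparable left cell representations are equal.
\end{lem}

\begin{proof}
The first equality follows from (\ref{simple})(a),(c), and the second from
(\ref{simple})(a),(b). A proper summand has smaller weight, because all $f_E$
are positive.
\end{proof}

\begin{abschnitt} {\bf Truncated induction.} \label{trunc}
Let $I\subseteq S$ and $E'\in\Irr(W_I)$. The restriction of $\tau$ to the
parabolic subalgebra $H_I$ is the corresponding trace of $H_I$, so
\[ c_{E'}^{-1}=\sum_E\,[E:\Ind_I^S E']\,c_E^{-1}.\]
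Expand both sides in increasing powers of $v$. The lowest terms on the right
cannot cancel, since $f_E>0$. Hence $\ba_E\geq\ba_{E'}$ for all constituents $E$
of $\Ind_I^SE'$, and those with $\ba_E=\ba_{E'}$ have total weight $\wt(E')$.
For a $W_I$-module $M=M_n$, the truncated induction is
$\Jind_I^SM=(\Ind_I^SM)_n$. Thus
\[ \wt(\Jind_I^SM)=\wt(M).\]
\end{abschnitt}

\begin{abschnitt} {\bf Families.} \label{fam}
For $W=\{1\}$, the set $\Con(W)$ of {\em constructible} representations consists
of the unit representation. Otherwise it consists of all $\Jind_I^SC$ and
$(\Jind_I^SC)\otimes\sgn$ with $I\subsetneq S$ and $C\in\Con(W_I)$; see
\cite[22.1]{Lu03}. The {\em families} are the classes of the equivalence
relation on $\Irr(W)$ generated by occurrence in a common constructible
representation. The invariant $\ba_E$ is constant on each family. A family $\cF$
is {\em cuspidal} if there is no family $\cF'$ of a proper parabolic subgroup
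$W_I$ which $\Jind_I^S$ maps bijectively onto $\cF$ or onto $\cF\otimes\sgn$.
The {\em $\cF$-part} of a module is the sum of its constituents from $\cF$,
taken with their multiplicities.
\end{abschnitt}

\section{Induction and restriction of left cells} \label{sec:indres}

Let $I\subseteq S$, and let $X_I$ be the set of minimal length representatives
of the cosets $xW_I$.

\begin{abschnitt} {\bf Induction.} \label{induce}
By \cite[Prop.~3.3]{Ge03}, for $x\in X_I$ and $u\in W_I$ we have
\begin{equation*}
c_{xu}\in T_xc_u+\sum_{x',u'}v^{-1}\Z[v^{-1}]\,T_{x'}c_{u'},\tag{a}
\end{equation*}
where $x'\in X_I$, $x'<x$, and $u'\leq_{\cL}u$ in $W_I$. So, if $U\subseteq W_I$
is closed downwards under $\leq_{\cL}$, the $c_z$ with $z\in X_IU$ span the left
ideal $\sum_{u\in U}Hc_u$. In particular, $x'u'\leq_{\cL}xu$ implies
$u'\leq_{\cL}u$ in $W_I$, and $X_I\Gamma'$ is a union of left cells for every
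left cell $\Gamma'$ of $W_I$.

Take for $U$ the set of elements $\leq_{\cL}\Gamma'$, first with and then
without $\Gamma'$ itself. Form the quotient of the two ideals and apply
$\dagger$. This identifies the images $b_z$ of the $c_z^\dagger$
($z\in X_I\Gamma'$) with a basis of $H\otimes_{H_I}[\Gamma']_A$, and
\begin{equation*}
c_w^\dagger\,b_y=\sum_{z\in X_I\Gamma'}h_{w,y,z}\,b_z.\tag{b}
\end{equation*}
At $v=1$ we obtain
\begin{equation*}
\Ind_I^S[\Gamma']=\sum_{\Gamma\subseteq X_I\Gamma'}[\Gamma].\tag{c}
\end{equation*}
\end{abschnitt}

\begin{rem} \label{inherit}
The properties (P1)--(P15) pass to $W_I$. Indeed, the $c_u$ ($u\in W_I$) form
the Kazhdan--Lusztig basis of $H_I$. By (P12), the function $\ba$, the constants
$\gamma_{x,y,z}$ and the set $\cD$ for $W_I$ are therefore obtained by
restriction from $W$. By (\ref{induce}), so are $\leq_{\cL}$ and $\leq_{\cR}$.
This leaves (P11), (P14) and the existence of $d$ in (P3) and (P13). The last
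holds because $y\in W_I$ and $\gamma_{y^{-1},y,d}\neq0$ force $d\in W_I$.
Finally, (P11) follows from (P4), (P9), (P10), and (P14) from (P6), (P13).
\end{rem}

\begin{lem}[Barbasch--Vogan \cite{BV}, Roichman \cite{Ro};
cf.\ {\cite[9.10]{Lu03}}] \label{restrict}
For every left cell $\Gamma$ of $W$, the module $\Res_I^S[\Gamma]$ is a sum of
left cell representations of $W_I$.
\end{lem}

\begin{proof}
For $y\in X_I^{-1}$, let $H_{\leq y}$ and $H_{<y}$ be the sums of the
$H_IT_{y'}$ over $y'\in X_I^{-1}$ with $y'\leq y$ and $y'<y$, respectively. The
projection $W\rightarrow X_I^{-1}$ preserves the Bruhat order, so these are
bar-stable and spanned by Kazhdan--Lusztig basis elements. The isomorphism
$H_I\rightarrow H_{\leq y}/H_{<y}$, $h\mapsto hT_y$, commutes with the bar
involution, and hence sends $c_u$ to $c_{uy}$. Thus, for $w,u\in W_I$,
\[ c_wc_{uy}\equiv\sum_{u'\in W_I}h_{w,u,u'}\,c_{u'y}\pmod{H_{<y}}.\]
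It follows that $\Gamma$ is a union of sets $\Gamma'y$, with $\Gamma'$ a left
cell of $W_I$. Ordering these first by $y$ and then by $\leq_{\cL}$ gives a
filtration of $\Res_I^S[\Gamma]$ with quotients $[\Gamma']$.
\end{proof}

\begin{lem}[Lusztig {\cite[22.2]{Lu03}}] \label{half}
Every constructible representation is carried by a left cell.
\end{lem}

\begin{proof}
By induction on $|S|$ and (\ref{simple})(d), it suffices to treat
$\Jind_I^S[\Gamma']$, where $\Gamma'$ is a left cell of $W_I$. Let $\Gamma$ be
the left cell of $W$ containing $\Gamma'$. Then $\Gamma\subseteq X_I\Gamma'$,
and $\ba(\Gamma)=\ba(\Gamma')$ by (P12). So $[\Gamma]\leq\Jind_I^S[\Gamma']$ by
(\ref{induce})(c) and Lemma~\ref{weight}. Both sides have weight $1$ by
(\ref{trunc}), so they are equal.
\end{proof}

\begin{abschnitt} {\bf The inductive step.} \label{step}
We prove the converse by induction on $|S|$, the case $S=\varnothing$ being
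trivial. From now on, Theorem~\ref{main} is assumed for all proper parabolic
subgroups, and $\Gamma$ is a fixed left cell of $W$. We may replace $\Gamma$ by
$\Gamma w_0$, since $\Con(W)$ is stable under $\otimes\sgn$. For any
$I\subsetneq S$, the results above give:
\begin{itemize}
\item[(a)] All constituents of $[\Gamma]$ have the same $\ba$-invariant.
\item[(b)] If $\Gamma'$ is the left cell of $W_I$ with
$\Gamma\subseteq X_I\Gamma'$, then $C=[\Gamma']$ is constructible and
$[\Gamma]\leq\Ind_I^SC$.
\item[(c)] $\Res_I^S[\Gamma]$ is a sum of constructible representations.
\item[(d)] If $[\Gamma]$ is comparable with some $P\in\Con(W)$, then
$[\Gamma]=P$.
\end{itemize}
By (d), we are done whenever a simple constituent of $[\Gamma]$ is
constructible. This covers type $A$, where every simple module is constructible
\cite[22.5]{Lu03}.

We may also assume that $W$ is irreducible. For suppose that $W=W_1\times W_2$
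with non-trivial factors, so that $\Gamma=\Gamma_1\times\Gamma_2$. After
replacing $\Gamma$ by $\Gamma w_0$ if necessary, $[\Gamma_1]$ is the truncated
induction of some $[\Gamma']$ from a proper parabolic subgroup $W_I$ of $W_1$.
As $\ba$-invariants are additive on products, $[\Gamma]$ is the truncated
induction of $[\Gamma'\times\Gamma_2]$, which lies in $\Con(W_I\times W_2)$.
\end{abschnitt}

\begin{lem}[Cf.\ Lusztig {\cite[\S 3]{Lu86}}, Geck {\cite[\S 5]{Ge05}}]
\label{cusp}
If a constituent of $[\Gamma]$ lies in a non-cuspidal family $\cF$, then
$[\Gamma]$ is constructible.
\end{lem}

\begin{proof}
We may assume that $\Jind_I^S\colon\cF'\rightarrow\cF$ is a bijection, where
$I\subsetneq S$. By Frobenius reciprocity and (\ref{step})(a),
\[ [E':\Res_I^S[\Gamma]]=[\Jind_I^SE':[\Gamma]]\qquad\mbox{for all $E'\in\cF'$}.\]
Some of these numbers are non-zero. By (\ref{step})(c), $\Res_I^S[\Gamma]$ thus
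has a constructible summand $C$ whose constituents lie in $\cF'$. The displayed
equalities give $\Jind_I^SC\leq[\Gamma]$, and (\ref{step})(d) applies.
\end{proof}

\section{Types $B_m$ and $D_m$} \label{sec:BD}

Let $W_m$ be the group of type $B_m$, with generators $t,s_1,\ldots,s_{m-1}$,
and put $b=L(t)$ and $a=L(s_i)$. We take $m\geq3$; for $m=2$ see
(\ref{dihedral}). If $a$ does not divide $b$, all simple modules are
constructible \cite[22.25]{Lu03} and we are done. So let $b=ra$. The value $r=0$
is allowed in the following combinatorial notation, where it serves for type
$D_m$.

\begin{abschnitt} {\bf Symbols.} \label{symbols}
Fix $k\geq m$. The simple $W_m$-modules are labelled by symbols, that is, by
pairs $(\Lambda,\Lambda')$ of subsets of $\N$, of sizes $k+r$ and $k$, whose
entries add up to $m+\binom{k+r}{2}+\binom{k}{2}$. We use the same $k$ for
$W_{m-1}$. Write the simple module $(\Lambda,\Lambda')$ as the monomial
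$\prod_{i\in\Lambda}x_i\prod_{j\in\Lambda'}y_j$, so that modules become
polynomials. The branching rule \cite[6.1.9]{GP} says that induction from
$W_{m-1}$ to $W_m$ is $\Ind=\sum_i\ind_i$. Here $\ind_i$ sums over the ways of
replacing one $x_i$ by $x_{i+1}$, or one $y_i$ by $y_{i+1}$, without creating a
square. Restriction $\Res$ lowers one index by $1$ in the same manner.

The {\em content} of a symbol is the multiset $Z$ of its entries. Its elements
are {\em singles} or {\em doubles}, according to their multiplicity. Let
$\mu(Z)$ be the sum of $\min(z,z')$ over all unordered pairs of entries.

Consider a way $\iota$ of grouping all but $r$ of the singles into pairs. It is
{\em admissible} if no two pairs cross and no unpaired single lies between the
members of a pair. In that case we also call the module
\[ Q(Z,\iota)=\prod_{i\text{ double}}x_iy_i\;\prod_{i\text{ unpaired}}x_i\;
\prod_{\{i,j\}\in\iota}(x_iy_j+x_jy_i)\]
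admissible. We need the following facts from \cite[4.6]{Lu84} and
\cite[22.14, 22.24, 22.26]{Lu03}; see also \cite[\S 4]{LM}.

{\em Type $B_m$, $r\geq1$.} The constructible representations are the admissible
modules. Up to an additive constant, the $\ba$-invariant of a symbol of content
$Z$ is $a\mu(Z)$.

{\em Type $D_m$, $r=0$.} Let $W_m'\subset W_m$ be the subgroup of type $D_m$. A
symbol with $\Lambda\neq\Lambda'$ restricts to a simple $W_m'$-module, the same
one as for $(\Lambda',\Lambda)$. A symbol with $\Lambda=\Lambda'$ restricts to a
sum of two different simple modules, both constructible. The remaining
constructible representations are the halves of the restrictions of the
$Q(Z,\iota)$ for which $Z$ has singles. The $\ba$-invariants are again given by
$a\mu(Z)$, up to a constant.
\end{abschnitt}

The case distinction in the next proof resembles the one in the proof of
\cite[Theorem~3]{LM}.

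\begin{lem} \label{branch}
Let $r\geq0$ and let $M\neq0$ be a $W_m$-module. Assume that
\begin{itemize}
\item[(a)] $\mu$ takes the same value on the contents of all constituents of $M$;
\item[(b)] $M\leq\Ind C$ for an admissible $W_{m-1}$-module $C$;
\item[(c)] $\Res M$ is a sum of admissible modules.
\end{itemize}
Then all constituents of $M$ have the same content, and $M$ is comparable with
an admissible module.
\end{lem}

\begin{proof}
Let $Z$ be the content of $C$. Raising an entry $i$ of $Z$ to $i+1$ increases
$\mu$ by the number of entries larger than $i$, and this number is different for
different $i\in Z$. So (a) and (b) give $M\leq\ind_iC$ for a single $i$, which
proves the first claim. Let $p$ and $q$ be the multiplicities of $i$ and $i+1$
in $Z$. Since $\ind_iC\neq0$, we have $p\geq1$ and $q\leq1$.

If $(p,q)=(1,0)$ or $(2,1)$, then $\ind_i$ interchanges the indices $i$ and
$i+1$. The order of the singles is unaffected, so $\ind_iC$ is admissible.

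If $(p,q)=(2,0)$, then $\ind_i$ replaces the factor $x_iy_i$ of $C$ by
$x_iy_{i+1}+x_{i+1}y_i$. This adds a pair of adjacent singles, so $\ind_iC$ is
again admissible.

If $(p,q)=(1,1)$, then $M=M'\,x_{i+1}y_{i+1}$, where $M'$ does not involve the
indices $i$ and $i+1$. The part of $\Res M$ of content $Z$ is
\[ M'\,(x_iy_{i+1}+x_{i+1}y_i).\]
By (c), it has a summand $Q(Z,\iota)$. No monomial of this summand is divisible
by $x_ix_{i+1}$, so $\{i,i+1\}$ must be a pair of $\iota$. Hence
$Q(Z,\iota)=Q'\,(x_iy_{i+1}+x_{i+1}y_i)$ with $Q'\leq M'$. Removing a pair of
adjacent singles preserves admissibility, so $Q'x_{i+1}y_{i+1}$ is an admissible
summand of $M$.
\end{proof}

\begin{prop} \label{classical}
If $W$ is of type $B_m$ $(m\geq3)$ or $D_m$ $(m\geq4)$, then $[\Gamma]$ is
constructible.
\end{prop}

\begin{proof}
In type $B_m$, take $W_I=W_{m-1}$. By (\ref{step})(a)--(c),
Lemma~\ref{branch} applies to $[\Gamma]$, and we conclude by (\ref{step})(d).

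In type $D_m$, take $W_I=W_{m-1}'$ and $r=0$. Let $M\mapsto\widetilde{M}$ denote
induction from $W_j'$ to $W_j$, for $j=m-1,m$. By (\ref{symbols}), it takes
constructible representations to admissible modules. It commutes with induction
and restriction between ranks $m-1$ and $m$, by transitivity and by Mackey's
formula. So Lemma~\ref{branch} applies to $\widetilde{[\Gamma]}$, which is
therefore comparable with some $Q(Z,\iota)$ and has all its constituents of
content $Z$. If $Z$ has no singles, the simple constituents of $[\Gamma]$ are
constructible. Otherwise $\widetilde{[\Gamma]}$ restricts to $2[\Gamma]$, and
$Q(Z,\iota)$ restricts to twice a constructible representation. In both cases
(\ref{step})(d) applies.
\end{proof}

\section{Exceptional types} \label{sec:exc}

We begin with two general results for equal parameters. Rescaling $v$, we may
then take $L$ to be the length function $l$.

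\begin{abschnitt} {\bf Positivity.} \label{perron}
If $L=l$, all $h_{x,y,z}$ lie in $\N[v,v^{-1}]$; see \cite[Cor.~1.2]{EW}. Let
$\theta\in\C[W]$ be the specialisation of $\sum_w c_w^\dagger$ at $v=1$. Let
$y,z$ belong to the same left cell. Since no cancellation is possible, $c_z$
occurs in some product $c_{w_1}\cdots c_{w_j}c_y$, and hence in some $c_wc_y$.
So the matrix of $\theta$ on any left cell representation has strictly positive
entries. By Perron's theorem, the spectral radius of such a matrix is a simple
eigenvalue, with an eigenvector whose entries are positive.
\end{abschnitt}

\begin{lem}[Cf.\ \cite{KM}, \cite{Lu18}] \label{two}
Let $L=l$. If all constituents of $[\Gamma]$ lie in $\{E,E'\}$ and $E+E'$ is
constructible, then $[\Gamma]=E+E'$.
\end{lem}

\begin{proof}
As $\theta$ has a simple eigenvalue on $[\Gamma]$, one of $E,E'$ has
multiplicity~$1$. So $[\Gamma]$ is comparable with $E+E'$.
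\end{proof}

\begin{prop} \label{swap}
Let $L=l$ and $I\subsetneq S$, and assume that the longest element $w_I$ of
$W_I$ is central in $W_I$. Let $\Gamma'$ be a left cell of $W_I$ with
$[\Gamma']=E^++E^-$, where $w_I$ acts on $E^\pm$ as $\pm1$. Suppose that, for
some $n$,
\[ (\Ind_I^SE^+)_n=(\Ind_I^SE^-)_n=P\in\Con(W).\]
Then every left cell in $X_I\Gamma'$ with $\ba$-value $n$ carries $P$.
\end{prop}

\begin{proof}
Put $M=\Ind_I^S[\Gamma']$. Then $M_n=2P$ has weight $2$. So $X_I\Gamma'$ contains
exactly two left cells $\Gamma_1,\Gamma_2$ with $\ba$-value $n$, and
$[\Gamma_1]+[\Gamma_2]=2P$. We must show that $[\Gamma_1]=[\Gamma_2]$.

We first construct a symmetry of $M$, as in \cite{Bo}. By Mathas' theorem
\cite{Ma} (see also \cite[2.3--2.6]{Lu15}), there is an involutive permutation
$u\mapsto u^*$ of $\Gamma'$ such that $T_{w_I}e_u=\pm v^je_{u^*}$ in
$[\Gamma']_A$, where the sign and $j$ do not depend on $u$. As $T_{w_I}$ is
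central in $H_I$, the map $e_u\mapsto e_{u^*}$ is $H_I$-linear. It induces an
automorphism $\sigma$ of $\bM=H\otimes_{H_I}[\Gamma']_A$, which commutes with
the bar involution $h\otimes e_u\mapsto\bar{h}\otimes e_u$. By
(\ref{induce})(a), $b_{xu}$ is the unique bar-invariant element of $\bM$
congruent to $T_x^\dagger\otimes e_u$ modulo
\[ \sum_{x',u'}v^{-1}\Z[v^{-1}]\,T_{x'}^\dagger\otimes e_{u'}
=\sum_z v^{-1}\Z[v^{-1}]\,b_z.\]
Hence $\sigma(b_{xu})=b_{xu^*}$. Now set $v=1$. Then $\sigma$ is an involution of
the $W$-module $M$ which permutes the $b_z$. Its two eigenspaces are
$\Ind_I^SE^+$ and $\Ind_I^SE^-$, in some order.

By (P4) and Lemma~\ref{weight}, the $b_z$ with $\ba(z)\geq i$ span
$\sum_{j\geq i}M_j$, which is $\sigma$-stable. So $\sigma$ acts on the
subquotient $N\cong M_n$ with basis $\{b_z\mid z\in\Gamma_1\cup\Gamma_2\}$. It
permutes this basis, and both of its eigenspaces on $N$ are isomorphic to $P$.
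By (P9) and (\ref{induce})(b), we have $N=[\Gamma_1]\oplus[\Gamma_2]$ as a based
module. Thus $\theta$ acts on $N$ by a block diagonal matrix with two strictly
positive blocks. Since $\sigma$ commutes with $\theta$, it either interchanges
the two blocks or preserves both.

Suppose that it preserves both, and let $\lambda$ be the spectral radius of
$\theta$ on $N$. The $\lambda$-eigenspace is spanned by the positive
eigenvectors of one or both blocks. Each of these is unique up to a scalar, and
so is fixed by the permutation $\sigma$. Hence $\lambda$ is an eigenvalue of
$\theta$ on the $(+1)$-eigenspace of $\sigma$, but not on the $(-1)$-eigenspace.
This is impossible, as these are isomorphic $W$-modules. So $\sigma$
interchanges the blocks, and $[\Gamma_1]=[\Gamma_2]$.
\end{proof}

We now go through the remaining types. The constructible representations are
listed in \cite{Lu82}, \cite{AlLu} and \cite[Chap.~22]{Lu03}. For $F_4$, $E_6$,
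$E_7$, $E_8$ we use the labels of \cite[4.10--4.13]{Lu84}, and the
decompositions of induced characters are determined by the tables in
\cite{Al05}. Simple modules of types $B$ and $D$ are labelled by bipartitions
$[\alpha,\beta]$.

With equal parameters, each of these four groups has exactly one cuspidal family
$\cF_0$; see \cite[8.1]{Lu84}. By Lemma~\ref{cusp}, we may then assume that all
constituents of $[\Gamma]$ lie in $\cF_0$. By (\ref{step})(b),(d), we are done
whenever the $\cF_0$-part of $\Ind_I^SC$ is constructible. As $\cF_0$ is stable
under $\otimes\sgn$, only one of $C$ and $C\otimes\sgn$ needs to be examined.
For $F_4$, $E_6$ and $E_8$, the resulting $\cF_0$-parts also appear in
\cite[\S 7]{Ge05}.

\begin{abschnitt} {\bf Type $I_2(m)$.} \label{dihedral}
Let $S=\{s,s'\}$ with $L(s)\geq L(s')$, and take $I=\{s\}$. Replacing $\Gamma$
by $\Gamma w_0$ if necessary, we have
\[ [\Gamma]\leq\Ind_I^S(\sgn)=\sgn+\varepsilon+\rho.\]
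Here $\rho$ is the sum of the two-dimensional simple modules. For even $m$,
$\varepsilon$ is given by $s\mapsto-1$, $s'\mapsto1$; for odd $m$, it is zero.
If $L(s)=L(s')$, then $\sgn$ and $\varepsilon+\rho$ are constructible.
Otherwise $\sgn$, $\varepsilon$ and $\rho$ are; see \cite[\S 12]{Lu82} and
\cite[\S 6]{Ge02}. In both cases (\ref{step})(d) applies.
\end{abschnitt}

\begin{abschnitt} {\bf Type $F_4$.} \label{f4}
By symmetry, we may assume that $a=L(s_1)=L(s_2)$ and $b=L(s_3)=L(s_4)$ satisfy
$b\geq a$. The labels are such that $s_1$ acts as $-1$ on $1_3$. Take
$I=\{s_2,s_3,s_4\}$, of type $B_3$ with $t=s_2$. Up to $\otimes\sgn$, there are
five simple $W_I$-modules, and they induce as follows:
\begin{align*}
[3,-]&\mapsto 1_1+2_3+4_2+8_3+9_1,\\
[-,3]&\mapsto 1_3+2_3+4_4+8_3+9_3,\\
[21,-]&\mapsto 2_1+4_1+8_1+9_1+9_2+16_1,\\
[2,1]&\mapsto 4_2+6_2+8_1+8_3+9_1+9_3+12_1+16_1,\\
[1,2]&\mapsto 4_4+6_1+8_2+8_3+9_1+9_3+12_1+16_1.
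\end{align*}

Let $b=a$. Then
$\cF_0=\{1_2,1_3,4_1,4_3,4_4,6_1,6_2,9_2,9_3,12_1,16_1\}$. Up to $\otimes\sgn$,
the set $\Con(W_I)$ consists of $[3,-]$, which contributes nothing, and three
further modules. These give the $\cF_0$-parts
\begin{align*}
[2,1]+[21,-]&\mapsto 4_1+6_2+9_2+9_3+12_1+2\cdot16_1,\\
[2,1]+[-,3]&\mapsto 1_3+4_4+6_2+2\cdot9_3+12_1+16_1,\\
[1,2]&\mapsto 4_4+6_1+9_3+12_1+16_1,
\end{align*}
all of which are constructible.

Let $b>a$. Then $\Con(W_I)=\Irr(W_I)$, so we may assume that $[\Gamma]$ is a
summand of one of the five induced modules above. We may also assume that no
simple constituent of $[\Gamma]$ is constructible. By \cite[22.27]{Lu03}, as
corrected in \cite[Remark~4.10]{Ge04}, the simple modules which are not
constructible are those in
\[ \cF_1=\{4_1,6_1,6_2,12_1,16_1\}\]
and, if $b=2a$, those in $\cF_2=\{1_3,2_1,8_3,9_1\}$ and
$\cF_2\otimes\sgn=\{1_2,2_2,8_4,9_4\}$. For $b=2a$, these three families have
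the distinct $\ba$-invariants $7a$, $3a$, $15a$. So the constituents of
$[\Gamma]$ lie in just one of them. The last one does not meet the five induced
modules. The non-zero $\cF_1$-parts of those modules are
\[ 4_1+16_1,\qquad 6_2+12_1+16_1,\qquad 6_1+12_1+16_1,\]
and their $\cF_2$-parts are $8_3+9_1$, $1_3+8_3$ and $2_1+9_1$. The former are
constructible for $b>a$, and the latter for $b=2a$. So (\ref{step})(d) applies.
\end{abschnitt}

\begin{abschnitt} {\bf Type $E_6$.} \label{e6}
Here $\cF_0=\{10_s,20_s,60_s,80_s,90_s\}$. Take $W_I$ of type $D_5$. Up to
$\otimes\sgn$, the $C\in\Con(W_I)$ for which $\Ind_I^SC$ has a non-zero
$\cF_0$-part, and these parts, are:
\begin{align*}
[22,1]&\mapsto 10_s+60_s+80_s,\\
[21,2]\quad\mbox{and}\quad[31,1]+[32,-]&\mapsto 60_s+80_s+90_s,\\
[31,1]+[3,11]&\mapsto 20_s+80_s+2\cdot90_s.
\end{align*}
All three parts are constructible.
\end{abschnitt}

\begin{abschnitt} {\bf Type $E_7$.} \label{e7}
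Here $\cF_0=\{512_a,512_a'\}$, and $512_a+512_a'$ is constructible. So
Lemma~\ref{two} applies.
\end{abschnitt}

\begin{abschnitt} {\bf Type $E_8$.} \label{e8}
The family $\cF_0$ consists of the $17$ simple modules with $\ba$-invariant
$16$, which we denote by their dimensions. Take $W_I$ of type $E_7$. Up to
$\otimes\sgn$, exactly ten $C\in\Con(W_I)$ give a non-zero $\cF_0$-part. They
are shown in Table~\ref{tab}, where the entry for $512_a+512_a'$ refers to each
of its two summands separately. The seven columns are the constructible
representations in $\cF_0$; see \cite[p.~224]{Lu82}.

\begin{table}[htbp]
\caption{Induction from $E_7$ to the cuspidal family of $E_8$} \label{tab}
\begin{center}
$\begin{array}{r|ccccccc}
\hline
 & P_1&P_2&P_3&P_4&P_5&P_6&P_7\\ \hline
70  &1&.&.&.&.&.&.\\
168 &.&1&.&.&.&.&.\\
420 &.&.&1&.&.&.&.\\
448 &1&.&.&1&.&.&.\\
1134&.&.&.&1&1&.&.\\
1344&.&1&1&.&1&.&.\\
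1400&2&1&.&.&.&1&.\\
1680&3&.&.&1&.&1&.\\
2016&.&.&1&.&.&.&1\\
2688&.&.&.&.&.&1&1\\
3150&.&.&1&1&1&.&1\\
4200&.&2&1&.&1&1&1\\
4480&1&1&1&1&1&1&1\\
4536&3&1&.&1&.&2&1\\
5600&2&1&.&2&1&2&1\\
5670&3&1&.&2&1&2&1\\
7168&1&1&1&1&1&2&2\\ \hline
\end{array}
\qquad
\begin{array}{l|c}
\hline
\multicolumn{1}{c|}{C}&\mbox{$\cF_0$-part}\\ \hline
315_a'+2\cdot280_a'+35_a'&P_1\\
420_a+84_a&P_2\\
210_b&P_3\\
405_a+189_a&P_4\\
378_a'&P_5\\
420_a+336_a'&P_6\\
315_a'+280_b+280_a'&P_6\\
405_a+216_a'&P_7\\
315_a'+280_b+70_a'&P_7\\ \hline
512_a,\ 512_a'&P_7\\ \hline
\end{array}$
\end{center}
\end{table}

For the first nine $C$, (\ref{step})(d) applies. For $C=512_a+512_a'$, the
central element $w_I$ has odd length $63$, and $512_a'=512_a\otimes\sgn$. So
$w_I$ acts on the two summands by opposite signs, and Proposition~\ref{swap}
gives $[\Gamma]=P_7$.
\end{abschnitt}

\begin{abschnitt} {\bf Types $H_3$ and $H_4$.} \label{h34}
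In both types, the simple modules with a given $\ba$-invariant form one family.
With one exception, such a family has at most two members, and the sum of its
members is constructible; see \cite[\S 12]{Lu82} and \cite{AlLu}. Those families
are covered by (\ref{step})(d) and Lemma~\ref{two}.

The exception is the family $\cF_0$ of $16$ modules with $\ba$-invariant $6$ in
type $H_4$. Take $W_I$ of type $H_3$, so that
$W_I=\mathfrak{A}_5\times\langle w_I\rangle$. The rotation subgroup of $W$ is
$(G\times G)/\{\pm1\}$, where $G=\mathrm{SL}_2(5)$, and $\mathfrak{A}_5$ is its
diagonal subgroup. The members of $\cF_0$ are induced from the $U\boxtimes U'$,
where $U,U'$ are different simple $G$-modules with the same central character.
By Mackey's formula, such a member occurs in $\Ind_I^SE'$ as often as
$E'|_{\mathfrak{A}_5}$ occurs in $U\otimes U'$.

Let $d_\pm$ denote the sum of the members of $\cF_0$ of dimension $d$ on which
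$w_0$ acts as $\pm1$; there are one or two of them. Up to $\otimes\sgn$, the
constructible representations of $W_I$ are $1$, $3+\bar3$, $5$ and $4+4'$, where
$4'=4\otimes\sgn$. The first contributes nothing to $\cF_0$. The character table
of $G$ gives the following $\cF_0$-parts, of dimensions $436$, $392$ and $326$:
\begin{align*}
3+\bar3&\mapsto 6_++24_++2\cdot30_++2\cdot40_++16_-+24_-+2\cdot48_-,\\
5&\mapsto 10_++18_++24_++30_++2\cdot40_++16_-+24_-+2\cdot48_-,\\
4\mbox{ and }4'&\mapsto 8_++18_++24_++30_++40_++8_-+24_-+2\cdot48_-.
\end{align*}
These are constructible \cite{AlLu}. They are the truncated inductions of
$(3+\bar3)\otimes\sgn$ from $H_3$, of $\sgn$ from $I_2(5)\times A_1$, and of
$\sgn$ from $A_3$, respectively. So (\ref{step})(d) applies unless $C=4+4'$. In
that case $w_I$, of odd length $15$, acts on $4$ and $4'$ by opposite signs, and
Proposition~\ref{swap} applies.

This completes the proof of Theorem~\ref{main}.
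\end{abschnitt}

\begin{thebibliography}{99}

\bibitem{Al87} D.~Alvis, The left cells of the Coxeter group of type $H_4$,
J. Algebra {\bf 107} (1987), 160--168.

\bibitem{Al05} D.~Alvis, Induce/restrict matrices for exceptional Weyl groups,
arXiv:math/0506377.

\bibitem{AlLu} D.~Alvis and G.~Lusztig, The representations and generic degrees
of the Hecke algebra of type $H_4$, J. Reine Angew. Math. {\bf 336} (1982),
201--212; correction, ibid. {\bf 449} (1994), 217--218.

\bibitem{BV} D.~Barbasch and D.~Vogan, Primitive ideals and orbital integrals in
complex exceptional groups, J. Algebra {\bf 80} (1983), 350--382.

\bibitem{Bo} C.~Bonnaf\'e, Cells and cacti, Int. Math. Res. Not. (2016),
5775--5800; arXiv:1506.07737.

\bibitem{EW} B.~Elias and G.~Williamson, The Hodge theory of Soergel bimodules,
Ann. of Math. {\bf 180} (2014), 1089--1136.

\bibitem{Ge02} M.~Geck, Constructible characters, leading coefficients and left
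cells for finite Coxeter groups with unequal parameters, Represent. Theory
{\bf 6} (2002), 1--30.

\bibitem{Ge03} M.~Geck, On the induction of Kazhdan--Lusztig cells, Bull. London
Math. Soc. {\bf 35} (2003), 608--614.

\bibitem{Ge04} M.~Geck, Computing Kazhdan--Lusztig cells for unequal parameters,
J. Algebra {\bf 281} (2004), 342--365.

\bibitem{Ge05} M.~Geck, Left cells and constructible representations,
Represent. Theory {\bf 9} (2005), 385--416; erratum, ibid. {\bf 11} (2007),
172--173. Our references are to the version arXiv:math/0404510.

\bibitem{GP} M.~Geck and G.~Pfeiffer, {\em Characters of finite Coxeter groups
and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{KM} T.~Kildetoft and V.~Mazorchuk, Special modules over positively
based algebras, Doc. Math. {\bf 21} (2016), 1171--1192; arXiv:1601.06975.

\bibitem{LM} B.~Leclerc and H.~Miyachi, Constructible characters and canonical
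bases, J. Algebra {\bf 277} (2004), 298--317; arXiv:math/0303385.

\bibitem{Lo} I.~Losev, Cacti and cells, J. Eur. Math. Soc. {\bf 21} (2019),
1729--1750; arXiv:1506.04400.

\bibitem{Lu82} G.~Lusztig, A class of irreducible representations of a Weyl
group II, Indag. Math. {\bf 44} (1982), 219--226.

\bibitem{Lu84} G.~Lusztig, {\em Characters of reductive groups over a finite
field}, Ann. of Math. Studies 107, Princeton University Press, 1984.

\bibitem{Lu86} G.~Lusztig, Sur les cellules gauches des groupes de Weyl,
C. R. Acad. Sci. Paris {\bf 302} (1986), 5--8.

\bibitem{Lu03} G.~Lusztig, {\em Hecke algebras with unequal parameters}, CRM
Monograph Series 18, Amer. Math. Soc., 2003.

\bibitem{Lu15} G.~Lusztig, Action of longest element on a Hecke algebra cell
module, Pacific J. Math. {\bf 279} (2015), 383--396; arXiv:1406.0452.

\bibitem{Lu18} G.~Lusztig, Special representations of Weyl groups: a positivity
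property, Adv. Math. {\bf 327} (2018), 161--172; arXiv:1602.02106.

\bibitem{Ma} A.~Mathas, On the left cell representations of Iwahori--Hecke
algebras of finite Coxeter groups, J. London Math. Soc. {\bf 54} (1996),
475--488.

\bibitem{Ro} Y.~Roichman, Induction and restriction of Kazhdan--Lusztig cells,
Adv. Math. {\bf 134} (1998), 384--398.

\end{thebibliography}

\end{document}
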